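\documentclass[12pt]{article}
\usepackage{fullpage, amsmath, amssymb, amsthm, url, hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{theorem}

\def\Q{{\mathbb{Q}}_p}
\def\Qnr{\mathbb{Q}_p^{\mathrm{nr}}}
\def\Z{\mathbb{Z}}
\def\Gm{\mathbb{G}_m}
\def\F{\mathcal{F}}
\def\PP{\mathcal{P}}
\def\QQ{\mathcal{Q}}
\def\OO{\mathcal{O}}
\def\R{\mathcal{R}}
\def\D{\mathrm{D}}
\def\Dpst{D^+_{\mathrm{pst}}}
\def\DstL{D^+_{\mathrm{st},L}}
\def\ra{\rightarrow}

\title{Potentially semi-stable periods of finite slope families}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We show that the potentially semi-stable periods of a family of $p$-adic Galois representations over any rigid analytic space $X$ have a moduli space, and that the determinant of Frobenius makes this space proper over $X\times\Gm$. This gives Liu's theorem on the analytic continuation of semi-stable periods with no bound on Hodge-Tate weights, no semi-stability assumption, no prescribed inertial type, and with the determinant as the only interpolated function. Over an irreducible base a birational modification suffices, and interpolation may be replaced by a bound on the slopes along an accumulating set. Examples show that the remaining hypotheses are needed.
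\end{abstract}

\tableofcontents

\section*{Introduction and notations}

A $p$-adic family of Galois representations is usually understood only at a Zariski dense set of classical points, and one wants to know which periods of these points persist on the whole family. Kisin \cite{Ki} answered this for the eigencurve, where one crystalline period is involved. Skinner and Urban \cite{SU} needed the case of several periods, which Liu proved in the following form \cite[Theorem 0.3]{Liu}.

Let $K$ be a finite extension of $\Q$ with residue field of order $p^f$. Let $V_X$ be a family of $d$-dimensional representations of $G_K$ over a reduced rigid space $X$. Let $Z\subset X$, and for $z\in Z$ let $\F_z\subset D^+_{\mathrm{st}}(V_z)$ be a $(\varphi,N)$-submodule of rank $c$. Assume that
\begin{enumerate}
\item[(L1)] each $V_z$, $z\in Z$, is semi-stable with non-positive Hodge-Tate weights;
\item[(L2)] the Hodge-Tate weights of $\F_z$ are bounded independently of $z$;
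\item[(L3)] for every $B$, the points of $Z$ where $d-c$ weights lie below $B$ are Zariski dense;
\item[(L4)] a polynomial $P\in\OO(X)[T]$ with unit constant term interpolates the characteristic polynomials of $\varphi^f$ on the $\F_z$.
\end{enumerate}
Then, after a proper surjective base change, the family has $c$ semi-stable periods which are killed by $P(\varphi^f)$ and remain independent at every point.

In this paper we determine what is really needed for such a conclusion. We remove (L1), (L2), the condition on weights in (L3), and the reducedness of $X$. We allow potentially semi-stable periods whose inertial types vary with $z$ without any prescribed bound. Of (L4) we keep only a condition on the determinant. We also obtain a version in which no function is interpolated at all.

Here are the precise statements. Fix a geometric Frobenius element $\sigma\in G_K$. A \emph{family} $V_X$ is a locally free $\OO_X$-module of rank $d$ with a continuous linear action of $G_K$, where $X$ is a rigid analytic space over $\Q$.

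\begin{defn}\label{def:periods}
For an affinoid $M(S)$ over $X$ and a finite Galois extension $L/K$, put
\[
\DstL(V_S)=(V_S\widehat\otimes_{\Q}\mathbf{B}^+_{\mathrm{st}})^{G_L},\qquad \Dpst(V_S)=\bigcup_L\DstL(V_S).
\]
A \emph{family of periods of rank $c$} over $S$ is a finite projective $\Qnr\otimes_{\Q}S$-submodule $\F\subset\Dpst(V_S)$ of rank $c$, stable under $\varphi$, $N$ and $G_K$, such that $\F\otimes_Sk(x)\ra\Dpst(V_x)$ is injective for every $x\in M(S)$. Over a general rigid space we mean a compatible collection of these on the affinoid subdomains. We call $\F$ \emph{semi-stable} if inertia acts trivially on it, and \emph{crystalline} if moreover $N=0$.

The operator $\Phi=\sigma\varphi^f$ is a linear automorphism of $\F$. It commutes with $\varphi$, so its characteristic polynomial lies in $S[T]$. We write $\delta(\F)\in S^\times$ for its determinant.
\end{defn}

\begin{defn}\label{def:fs}
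Let $Z\subset X$, and for each $z\in Z$ let $\F_z$ be a family of periods of rank $c$ over $k(z)$. We call $(\F_z)_{z\in Z}$ a \emph{finite slope system} if one of the following holds.
\begin{enumerate}
\item[(a)] The set $Z$ is a Zariski dense subset of a non-empty admissible open $U\subset X$, and there is $Q\in\OO(U)[T]$ with unit constant term such that $\delta(\F_z)$ is a root of $Q(z)$ for all $z\in Z$.
\item[(b)] The numbers $v_p(\delta(\F_z))$ are bounded above, and $Z$ \emph{accumulates} at some $x_0\in X$. This means that for no affinoid neighborhood $W$ of $x_0$ does $Z\cap W$ lie in a nowhere dense Zariski closed subset of $W$.
\end{enumerate}
\end{defn}

Liu's families satisfy (a) with $U=X$ and $Q=T-(-1)^cP(0)$. So the next theorem contains his.

\begin{theorem}\label{thm:moduli}
Let $V_X$ be a family over any rigid analytic space $X$.
\begin{enumerate}
\item[(1)] Families of periods of rank $c$ are represented by a rigid analytic space $X_c$ over $X$, and the morphism $X_c\ra X\times\Gm$ given by $\delta$ is proper.
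\item[(2)] If $Q\in\OO(X)[T]$ has unit constant term, the closed subspace $X_{c,Q}\subset X_c$ defined by $Q(\delta)=0$ is proper over $X$. In particular, if $(\F_z)_{z\in Z}$ satisfies (a) with $U=X$, then $X_{c,Q}\ra X$ is proper and surjective, and every $\F_z$ is a fiber of the universal family on $X_{c,Q}$.
\end{enumerate}
\end{theorem}

As $X_c$ is a fine moduli space, this also interpolates periods given at non-reduced points. Our main theorem treats all finite slope systems at once, on a single birational model.

\begin{theorem}\label{thm:main}
Let $V_X$ be a family over a reduced irreducible space $X$. There is a proper birational morphism $\pi:X'\ra X$, with $X'$ reduced, which has the following properties.
\begin{enumerate}
\item[(1)] The presheaf $\PP=\Dpst(V_{X'})$ is a family of periods. Its rank is the least rank of $\Dpst(V_x)$ for $x\in X$.
\item[(2)] Let $(\F_z)_{z\in Z}$ be a finite slope system of rank $c$. There is a subset $Z'\subset Z$, Zariski dense in $X$ and contained in the locus where $\pi$ is an isomorphism, such that $\F_z\subset\PP_z$ for all $z\in Z'$. In case (a), the set $Z\setminus Z'$ lies in a nowhere dense Zariski closed subset of $U$.
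\item[(3)] The reduced Zariski closure $X''\subset X_c$ of the points $\F_z$, $z\in Z'$, is proper and surjective over $X$. If the $\F_z$ are semi-stable, or crystalline, or have characteristic polynomials interpolated by some $P\in\OO(X)[T]$, then the same holds for the universal family on $X''$.
\end{enumerate}
In particular, if there is a finite slope system of rank $c$, then $\Dpst(V_x)$ has rank at least $c$ for every $x\in X$.
\end{theorem}

Under Liu's own hypotheses the conclusion becomes sharper.

\begin{cor}\label{cor:liu}
Assume (L1)--(L4), with $X$ reduced and irreducible. On the birational model $X'$, the whole of $D^+_{\mathrm{st}}(V_{X'})$ is locally free of rank $c$ over $K_0\otimes_{\Q}\OO_{X'}$ and specializes injectively at every point. The characteristic polynomial of $\varphi^f$ on it is $P$.
\end{cor}

Eigenvarieties often carry only a pseudocharacter, and this is enough for the pointwise statement.

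\begin{cor}\label{cor:pseudo}
Let $X$ be reduced, let $\tau:G_K\ra\OO(X)$ be a continuous pseudocharacter, and let $V_x$ be the semisimple representation with trace $\tau(x)$. The pairs $(x,\alpha)$ such that $V_x$ has, over some finite extension of $k(x)$, a family of periods of rank $c$ with determinant $\alpha$ form a Zariski closed subset of $X\times\Gm$.
\end{cor}

These results are sharp in several respects. When $X$ is normal, condition (a) is necessary for the inclusions $\F_z\subset\PP_z$ (Remark \ref{rem:converse}). In \S6 we show that one cannot omit the modification $\pi$, the unit condition on $Q$, the bound in (b), or the superscript $+$. One might hope that Zariski density and bounded slopes always suffice. This is true over curves (Remark \ref{rem:converse}), but false in general, even under (L1)--(L3) and with constant slope (Example \ref{ex:eigencurve}).

Let us compare with earlier work. Berger--Colmez \cite{BeCo} and Bellovin \cite{Bel} construct the loci where a whole family is de Rham or semi-stable with bounded weights. Bellovin and Shah \cite{Sh} also interpolate partial Hodge-Tate and de Rham periods. Bella\"iche--Chenevier \cite{BC} treat one crystalline period for pseudocharacters, and Manji--Th{\o}gersen--Wu \cite[Appendix A]{MTW} extend one of their results to a potentially semi-stable period. Kedlaya--Pottharst--Xiao \cite{KPX}, Bergdall \cite{Bg} and Breuil--Ding \cite{BD} interpolate filtrations of $(\varphi,\Gamma)$-modules. The last of these allows non-trivial inertial types, but they are fixed up to twist, and the parameters of the graded pieces are given as analytic functions.

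Like Liu, we rely on the finiteness theorem of \cite{KPX}. We use it to represent the periods themselves, so we need neither sub-families of $(\varphi,\Gamma)$-modules nor families of de Rham objects. The rest comes from three estimates for the differential equation satisfied by a period.
\begin{itemize}
\item A lower bound on slopes (\S1) explains why the determinant controls all eigenvalues.
\item A lower bound on generic radii of convergence bounds the inertial types over an affinoid (\S2). It rests on the theorem of Matsuda, Tsuzuki and Crew. For a single de Rham representation, the link between conductors and convergence is due to Marmora \cite{Ma} and Colmez \cite{Co}.
\item A Wronskian estimate shows that an analytic eigenvalue of Frobenius cannot acquire a zero (\S4). For the eigencurve this is the key step of Diao--Liu \cite{DL}, extended to Hilbert eigenvarieties by Zhu \cite{Zhu}. They identify crystalline and de Rham periods, which is not possible in our generality.
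\end{itemize}

\section*{Notations}

We normalize $v_p(p)=1$, and give the cyclotomic character $\chi$ Hodge-Tate weight $1$. For $L$ finite over $\Q$, we write $L_0$ for its maximal unramified subfield, $I_L$ for the inertia group, $H_L=\ker(\chi|_{G_L})$ and $\Gamma_L=G_L/H_L$. Period rings are those of \cite{Be,Bel}. In particular $\mathbf{B}^+_{\mathrm{st}}$ is built from $\mathbf{B}^+_{\max}$. Using $\mathbf{B}^+_{\mathrm{crys}}$ gives the same families of periods, because $\varphi(\mathbf{B}^+_{\max})\subset\mathbf{B}^+_{\mathrm{crys}}\subset\mathbf{B}^+_{\max}$.

Points of rigid spaces are classical points. We freely use irreducible components \cite{Con}, the irreducibility of non-empty Zariski open subsets of irreducible spaces, and Kiehl's proper mapping theorem.

\section{Families of $(\varphi,\Gamma)$-modules}

Let $S$ be an affinoid algebra. Let $\R_S^s$ be the ring of analytic functions on the product of $M(S)$ with the annulus $0<v_p(u)\leq s$, and let $\R_S=\bigcup_s\R_S^s$. It carries the operators $\varphi(u)=(1+u)^p-1$, $\gamma(u)=(1+u)^{\chi(\gamma)}-1$ and $\nabla=t(1+u)\,d/du$, where $t=\log(1+u)$.

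\begin{theorem}\label{thm:dictionary}
Let $V_S$ be a family and $L/K$ a finite Galois extension. There is a $(\varphi,\Gamma_L)$-module $\D_L(V_S)$ over $\mathbf{B}^\dag_{\mathrm{rig},L}\widehat\otimes_{\Q}S$, compatible with base change in $S$, such that
\[
\DstL(V_S)=(\D_L(V_S)[\log u])^{\Gamma_L}.
\]
Here $N$ is a non-zero multiple of the derivative in $\log u$. If $S$ is a field, then $\DstL(V_S)$ is free of rank at most $d$ over $L_0\otimes_{\Q}S$, the operator $\varphi$ is bijective on it, and
$\mathbf{B}^\dag_{\mathrm{rig},L}[\log u]\otimes_{L_0}\DstL(V_S)\ra\D_L(V_S)[\log u]$ is injective.
\end{theorem}
\begin{proof}
See \cite{BeCo,KL} for the construction. The comparison is in \cite[\S3]{Be} for fields and in \cite[\S4.2]{Bel} in general. In both places it is proved before $t$ is inverted.
\end{proof}

Put $M_L(V_S)=\bigoplus_{i<d}\D_L(V_S)(\log u)^i$. This is again a $(\varphi,\Gamma_L)$-module, and its $\Gamma_L$-invariants are the kernel of $N^d$ on $\DstL(V_S)$. Note that
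\begin{equation}\label{eq:Phi}
\Phi^{[L:K]}=\varphi^{f[L:K]}\quad\text{on }\DstL(V_S).
\end{equation}

\begin{lemma}\label{lem:coordinates}
Let $M$ be a $(\varphi,\Gamma_L)$-module over $\mathbf{B}^\dag_{\mathrm{rig},L}\widehat\otimes_{\Q}S$, with operators $\varphi_M$, $\gamma_M$ and Lie algebra action $\nabla_M$. For some $r_0<1/(p-1)$ and some $n$, a model of $M$ is a direct summand of $(\R^{r_0}_S)^n$, and there are matrices $A,A',B,G_\gamma$ over $\R_S^{r_0}$, with $G_\gamma$ continuous in $\gamma$, such that
\[
\varphi_Me=A\varphi(e),\quad \varphi(e)=A'\varphi_Me,\quad \gamma_Me=G_\gamma\gamma(e),\quad \nabla_Me=\nabla(e)+Be
\]
for all $e$ in $M$ or in a base change of $M$. Here $\varphi,\gamma,\nabla$ act on coordinates.
\end{lemma}
\begin{proof}
By restriction of scalars, $M$ is a finite projective $\varphi$-module over $\R_S$. Write a model of it as a direct summand of a free module. Then $\varphi^*M$ is also such a summand, and $1\otimes e$ has coordinates $\varphi(e)$. Extend by zero the isomorphism $\varphi^*M\ra M$, its inverse, the isomorphisms $\gamma^*M\ra M$, and the linear map $\nabla_M-\nabla$. This gives the four matrices.
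\end{proof}

Fix an \emph{irrational} number $r$ with $0<r<r_0/p$. Let $E$ be a finite extension of $\Q$. For a Laurent series $g=\sum a_ku^k$ over $E$, put $v_s(g)=\inf_k(v_p(a_k)+ks)$. For vectors and matrices take the minimum over the entries.

\begin{defn}
Let $\mathcal{K}$ be the ring of series $g$ with $v_p(a_k)+kr\ra\infty$ as $|k|\ra\infty$. A non-zero element has a single dominant term, so $\mathcal K$ is a field with valuation $v_r$. The \emph{degree} of a non-zero vector $e$ over $\mathcal K$ is the integer $\deg e$ such that $v_r(e)\in\mathbb{Q}+r\deg e$.
\end{defn}

Looking at a dominant term, we see that for all $s$
\begin{equation}\label{eq:tangent}
v_s(e)\leq v_r(e)+(s-r)\deg e.
\end{equation}

\begin{lemma}\label{lem:estimates}
Let $M$ be as in Lemma \ref{lem:coordinates}. There are a constant $C\geq0$ and an open subgroup $\Gamma'\subset\Gamma_L$ such that the following hold for every $E$, every $x:S\ra E$, and every non-zero $e$ in a finite-dimensional $\varphi_M$-stable subspace of $M_x$.
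\begin{enumerate}
\item[(1)] The coordinates of $e$ lie in $\R_E^{r_0}$.
\item[(2)] We have $v_r(\gamma_Me-e)\geq v_r(e)+2$ for $\gamma\in\Gamma'$.
\item[(3)] If $\varphi_Me=\alpha e$ and $h=v_p(\alpha)$, then $|v_{ps}(e)-v_s(e)-h|\leq C$ for $s\in\{r/p,r\}$, and
\[
h-C\leq (p-1)r\deg e\leq p(h+C).
\]
In particular $h\geq-3C$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Suppose that the whole subspace has coordinates in $\R_E^s$, with $s\leq r_0$. Then so does $\varphi(e)=A'\varphi_Me$. Applying the left inverse $\psi$ of $\varphi$, we find that $e$ has coordinates in $\R_E^{ps}$. Now iterate.

(2) Give $S$ a residue norm, so that every $x$ is contractive. As $G_1e=e$, we have
\[
\gamma_Me-e=(G_\gamma-G_1)\gamma(e)+G_1(\gamma(e)-e).
\]
Moreover $v_r(\gamma(e)-e)\geq v_r(e)+v_r(\gamma(u)/u-1)$ for $\gamma$ near $1$. Both $G_\gamma-G_1$ and $\gamma(u)/u-1$ tend to $0$ as $\gamma\ra1$, uniformly in $x$.

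(3) Choose $C$ with $v_s(A(x)),v_s(A'(x))\geq-C$ for all $x$ and $s\in\{r/p,r\}$. Since $v_s(\varphi(e))=v_{ps}(e)$, the identities $\alpha e=A\varphi(e)$ and $\varphi(e)=\alpha A'e$ give the first assertion. The second follows from (\ref{eq:tangent}) at $s=pr$ and $s=r/p$.
\end{proof}

\section{Uniform local monodromy for periods}

Recall that $H_{\Q}$ is the Galois group of the field of norms $\mathbb{F}_p((u))$, and that $\mathbf{B}^\dag_{\mathrm{rig},L}$ is the \'etale extension of $\R_{\Q}$ attached to the open subgroup $H_L$. We use the following theorem of Matsuda, Tsuzuki and Crew; see \cite[Theorem 5.23]{Ke}.

\begin{theorem}\label{thm:break}
Let $\Delta$ be a non-zero differential module over $\R_{\Q}$ which becomes trivial over one of these extensions. Let $\beta$ be the highest upper ramification break of the representation of inertia on its horizontal sections. For all small $s>0$, the radius of convergence of $\Delta$ at a generic point of valuation $s$ is $p^{-(1+\beta)s}$.
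\end{theorem}

\begin{prop}\label{prop:monodromy}
Let $V_S$ be a family over an affinoid. There is a finite Galois extension $L/K$ such that $I_L$ acts trivially on $\Dpst(V_x)$ for every $x\in M(S)$.
\end{prop}
\begin{proof}
Replacing $V_S$ by its induction, we may assume that $K=\Q$. Inertia acts on $\Dpst(V_x)$ through a finite quotient and commutes with the nilpotent operator $N$. So it suffices to treat $W_x=\Dpst(V_x)^{N=0}$.

\emph{Step 1: the breaks of $I_K\cap H_K$ on $W_x$ are bounded independently of $x$.}
Apply Lemma \ref{lem:coordinates} to $M=\D_K(V_S)$. Let $\xi$ be a point of valuation $r$ in a complete extension of $\Q$. It is generic, since $r$ is irrational. Horizontal sections of $M_x$ at $\xi$ satisfy
\[
\frac{de}{du}=-\frac{B(x)}{t(1+u)}\,e .
\]
The matrix is bounded on the disc $v_p(u-\xi)>r$, uniformly in $x$ and $\xi$. By the $p$-adic Cauchy theorem there is an integer $b>r$, independent of $x$ and $\xi$, such that these sections converge for $v_p(u-\xi)\geq b$.

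Now let $\xi_i$ have valuation $r/p^i$, and take $\xi=(1+\xi_i)^{p^i}-1$. If $v_p(y)\geq p^{b-i}$, then
\[
v_p((1+y)^{p^i}-1)\geq\min_{0\leq j\leq i}(i-j+p^{j+b-i})\geq b.
\]
So $u\mapsto(1+u)^{p^i}-1$ maps the disc $v_p(u-\xi_i)\geq p^{b-i}$ into the disc $v_p(u-\xi)\geq b$. The isomorphism $(\varphi^i)^*M\cong M$ is horizontal. Hence the radius of convergence of $M_x$ at $\xi_i$ is at least $p^{-p^{b-i}}$.

Choose a finite Galois extension $L'$, depending on $x$, such that $W'=W_x^{G_{L'}}$ spans $W_x$. By Theorem \ref{thm:dictionary},
\[
\Delta=(\mathbf{B}^\dag_{\mathrm{rig},L'}\otimes_{L'_0}W')^{H_K}
\]
is a submodule of $M_x$, stable under $\nabla_M/t$. It becomes trivial over $\mathbf{B}^\dag_{\mathrm{rig},L'}$, and inertia acts on its horizontal sections as it does on $W_x$. Its generic radii of convergence are at least those of $M_x$. Theorem \ref{thm:break} with $s=r/p^i$ and $i$ large gives $1+\beta\leq p^b/r$.

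\emph{Step 2: there is a finite Galois extension $L_2$ such that $I_{L_2}\cap H_K$ acts trivially on all $W_x$.}
Fontaine's recipe makes $W_x$ into a representation of the Weil group of dimension at most $d$. Each irreducible constituent is an unramified twist of a representation with finite image. By Jordan's theorem this image has an abelian subgroup of index bounded in terms of $d$. As $\Q$ has only finitely many extensions of each degree, there is a finite extension $L_1$, depending only on $d$, over which all these representations are sums of characters.

By Step 1, the restrictions of these characters to $H_{L_1}$ have bounded conductor. By class field theory for the field of norms of $L_1$, they are all trivial on one open subgroup of $I_{L_1}\cap H_K$. Since inertia acts semisimply, this subgroup acts trivially on every $W_x$.

\emph{Step 3: the cyclotomic direction.}
The kernel of the action of $I_K$ on $W_x$ is open. By Step 2 it contains $I_{L_2(\mu_{p^j})}$ for some $j$ depending on $x$. So $W_x$ is spanned by the invariants $W''$ of an open subgroup of $\Gamma_{L_2}$ in $\D_{L_2}(V_x)$. The space $W''$ is finite-dimensional and $\varphi$-stable.

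Let $\Gamma'$ be given by Lemma \ref{lem:estimates} for $\D_{L_2}(V_S)$. An element of $\Gamma'$ acts on $W''$ with finite order, and its eigenvalues are congruent to $1$ modulo $p^2$. It therefore acts trivially. We take $L=L_2(\mu_{p^{j_0}})$, with $j_0$ so large that $\Gamma_L\subset\Gamma'$.
\end{proof}

\section{Moduli of families of periods}

Let $M$ be a $(\varphi,\Gamma_L)$-module over an affinoid algebra $S$. By \cite[Theorems 4.4.3 and 4.4.5]{KPX}, its Herr complex is quasi-isomorphic to a complex $C^0\ra C^1\ra C^2$ of finite projective $S$-modules, compatibly with every affinoid base change. Call a polynomial in $S[T]$ \emph{admissible} if its leading and constant coefficients are units. Call an element of $M^{\Gamma_L}$ \emph{finite} if it is killed by $P(\varphi)$ for some admissible $P$.

\begin{lemma}\label{lem:Q}
For every admissible $P$ there is a finite $S$-module $\QQ_P$ such that
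\[
M_{S'}^{\Gamma_L,\,P(\varphi)=0}=\mathrm{Hom}_S(\QQ_P,S')
\]
functorially in the affinoid $S$-algebra $S'$. These modules are compatible with base change, so they glue to a coherent sheaf over a general base.
\end{lemma}
\begin{proof}
Make $M'=\mathrm{Hom}_S(S[T]/P,M)$ into a $(\varphi,\Gamma_L)$-module by $(\varphi g)(a)=\varphi(g(T^{-1}a))$. Evaluation at $1$ identifies $H^0(M'_{S'})$ with the left hand side. Let $C^\bullet$ be as above for $M'$. We take $\QQ_P=\mathrm{coker}((C^1)^\vee\ra(C^0)^\vee)$, which is the top cohomology of the derived dual of the Herr complex.
\end{proof}

\begin{lemma}\label{lem:closed}
Let $F$ be a finite projective $S$-module with a linear map $F\ra M^{\Gamma_L,\,P(\varphi)=0}$.
\begin{enumerate}
\item[(1)] The maps $F\otimes_Sk(x)\ra M_x$ are all injective if and only if the corresponding map $\QQ_P\ra F^\vee$ is surjective. In that case $F\otimes_SS'\ra M_{S'}$ is injective for all $S'$.
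\item[(2)] Assume this, and let $e\in M^{\Gamma_L}$ be finite. There is an ideal $J\subset S$ such that the image of $e$ in $M_{S'}$ lies in $F\otimes_SS'$ if and only if $JS'=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) follows from Lemma \ref{lem:Q} and Nakayama's lemma. For (2), replace $P$ by an admissible multiple which kills $e$, and view $e$ as a map $\QQ_P\ra S$. The surjection $\QQ_P\ra F^\vee$ splits. Let $J$ be the image of its kernel under $e$.
\end{proof}

\begin{remark}\label{rem:bounded}
Let $Y\ra X\times\mathbb{A}^1$ be proper, and suppose that the coordinate is bounded on $Y$ over each affinoid of $X$. Then $Y\ra X\times\mathbb{P}^1$ is proper, since properness is local on the target. Hence $Y\ra X$ is proper. The same holds for $X\times\Gm$ if the coordinate and its inverse are both bounded in this sense.
\end{remark}

\subsection*{Proof of Theorem \ref{thm:moduli}}
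It suffices to treat an affinoid $X$, since the representing spaces then glue. The case $c=0$ is trivial, so let $1\leq c\leq d$. Choose $L$ by Proposition \ref{prop:monodromy}, and put $M=M_L(V_X)$, $f_L=[L_0:\Q]$ and $n=cf_L$.

Let $\F$ be a family of periods over $S$. The group $I_L$ acts on $\F$ through a finite quotient, and trivially on all fibers. By Nakayama's lemma it acts trivially. So $\F=\Qnr\otimes_{L_0}F$ with $F=\F^{G_L}$, by Galois descent. The operator $\varphi$ is bijective on $F$, because it is so on the fibers. Since $N$ is conjugate under $\Phi$ to $p^fN$, its characteristic polynomial is $T^c$. Hence $N^c=0$ and $F\subset M_S^{\Gamma_L}$.

Thus to give $\F$ is to give a finite projective $S$-submodule $F\subset M_S^{\Gamma_L}$ of rank $n$ which is injective on fibers and stable under $\varphi$, $N$, $L_0$ and $\mathrm{Gal}(L/K)$. Indeed, such an $F$ is projective over the \'etale $S$-algebra $L_0\otimes S$, and it has constant rank because $\varphi$ is bijective and semilinear.

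Let $\mathbb{A}^{n-1}\times\Gm$ be the space of monic admissible polynomials of degree $n$, and let $P$ be the universal one. Let
\[
\mathrm{Gr}\longrightarrow X\times\mathbb{A}^{n-1}\times\Gm
\]
be the Grassmannian of locally free quotients of $\QQ_P$ of rank $n$. It is proper over this base. By Lemma \ref{lem:closed}(1), it classifies pairs $(P,F)$, where $F$ is a projective submodule of rank $n$ which is injective on fibers and killed by $P(\varphi)$.

For $e\in F$, the elements $\varphi e$ and $ge$, with $g\in\mathrm{Gal}(L/K)$, are killed by $P(\varphi)$. The element $Ne$ is killed by $P(p\varphi)$. For $\lambda\in L_0$, the element $\lambda e$ is killed by $P_1(\varphi^{f_L})$, where $P_1$ is the characteristic polynomial of $T^{f_L}$ on $S[T]/P$. So all these elements are finite. By Lemma \ref{lem:closed}(2), the stability of $F$ defines a closed subspace of $\mathrm{Gr}$. Inside it, impose the closed condition that $P$ be the characteristic polynomial of the $S$-linear operator $\varphi$ on $F$. By Cayley-Hamilton, the resulting space $X_c$ represents our functor.

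By Lemma \ref{lem:estimates}(3), the roots of $P$ are bounded on $X_c$, hence so are its coefficients. By Remark \ref{rem:bounded}, the map $X_c\ra X\times\Gm$ given by $\det_S\varphi$ is proper. By (\ref{eq:Phi}), a positive power of $\det_S\varphi$ equals a positive power of $\delta$. Power maps on $\Gm$ are finite, so (1) follows. We have also shown that $\delta$ is bounded on $X_c$.

On $X_{c,Q}$ the function $\delta^{-1}$ is integral over $\OO(X)$, so it is bounded too. By Remark \ref{rem:bounded}, $X_{c,Q}$ is proper over $X$. In the situation of (2), each $\F_z$ is a point of $X_{c,Q}$. The image of $X_{c,Q}$ is then Zariski closed and contains $Z$, so it is all of $X$. \qed

\section{Components of maximal dimension}

We begin with a quantitative form of the fact that a differential equation of rank $n$ has at most $n$ independent solutions. Keep $r$ and $\mathcal K$ as in \S1, and put $\theta=u\,d/du$. For $g\in\mathcal K^\times$ we have $v_r(\theta g)\geq v_r(g)$. If $\deg g\neq0$, the dominant term gives
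\[
v_r(\theta g)\leq v_r(g)+v_p(\deg g)\leq v_r(g)+\log_p|\deg g|,
\]
where $\log_p$ and $|\cdot|$ are the real logarithm and absolute value.

\begin{lemma}\label{lem:wronskian}
Given $n$, $r$ and $C\geq0$, there is a constant $C'$, independent of $E$, with the following property. Let $B_0$ be an $n\times n$ matrix over $\mathcal K$ with $v_r(B_0)\geq-C$. Let $e_0,\dots,e_n\in(\R_E^{r_0})^n$ be non-zero vectors of distinct degrees. Let $H\geq2$ and $a$ be real numbers such that, for all $j$,
\[
v_r(\theta e_j-B_0e_j)\geq v_r(e_j)+a,\qquad v_s(e_j)\geq v_r(e_j)-H\quad(s=r/p,\ pr).
\]
Then $a\leq C'\log_pH$.
\end{lemma}
\begin{proof}
Write $v=v_r$ and $\partial=\theta-B_0$. For $1\leq l\leq n+1$ put
\[
\epsilon_l=v(e_0\wedge\dots\wedge e_{l-1})-\sum_{j<l}v(e_j)\in[0,\infty].
\]
Then $\epsilon_1=0$ and $\epsilon_{n+1}=\infty$. We claim that if $\epsilon_l<\infty$, then
\begin{equation}\label{eq:step}
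\min(a,\epsilon_{l+1})\leq2\epsilon_l+C+\log_p\bigl(4(\epsilon_l+nH)/r\bigr).
\end{equation}
By induction this gives $\min(a,\epsilon_l)=O(\log_pH)$ for all $l$, and the case $l=n+1$ is the lemma.

To prove (\ref{eq:step}) we may assume $\epsilon_{l+1}>\epsilon_l$. Choose $l$ rows on which the minor of $(e_0,\dots,e_{l-1})$ has least valuation. For $i\leq l$, let $\Delta_i$ be the minor on these rows of $(e_0,\dots,e_l)$ with $e_i$ omitted. Choose the signs so that
\[
e'=\sum_{i\leq l}c_ie_i,\qquad c_i=\Delta_i/\Delta_l,
\]
vanishes on these rows. Put $\mu=\min_iv(c_ie_i)$. As $c_l=1$, we have $\mu\leq v(e_l)$. The other coordinates of $e'$ are minors of size $l+1$ divided by $\pm\Delta_l$. Hence
\[
v(e')\geq v(e_l)+\epsilon_{l+1}-\epsilon_l>\mu .
\]
So two of the terms $c_ie_i$ have valuation $\mu$, and they have the same degree. The $e_i$ have distinct degrees, so one of the two indices, say $j$, has $\deg c_j\neq0$. Necessarily $j<l$, and
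\begin{equation}\label{eq:upper}
v(\theta(c_j)e_j)\leq\mu+\log_p|\deg c_j|.
\end{equation}

On the other hand, the vector
\[
\sum_{i<l}\theta(c_i)e_i=\partial e'-\sum_{i\leq l}c_i\,\partial e_i
\]
has valuation at least $\mu+\min(a,\epsilon_{l+1}-\epsilon_l-C)$. Cramer's rule on the chosen rows gives
\begin{equation}\label{eq:lower}
v(\theta(c_j)e_j)\geq\mu+\min(a,\epsilon_{l+1}-\epsilon_l-C)-\epsilon_l.
\end{equation}

It remains to bound $\deg c_j$. Put $m_i=\sum_{k\leq l,\,k\neq i}v(e_k)$. Then
\[
v(\Delta_l)=m_l+\epsilon_l,\qquad v(\Delta_j)=\mu-v(e_j)+m_l+\epsilon_l\leq m_j+\epsilon_l .
\]
Also $v_s(\Delta_i)\geq m_i-nH$ for $s=r/p$ and $s=pr$. By (\ref{eq:tangent}), both $|\deg\Delta_j|$ and $|\deg\Delta_l|$ are at most $2(\epsilon_l+nH)/r$. Together with (\ref{eq:upper}) and (\ref{eq:lower}), this proves (\ref{eq:step}).
\end{proof}

\begin{lemma}\label{lem:disc}
Let $V_S$ be a family over $S=E\langle y\rangle$, and let $\alpha\in S$ be non-zero. Suppose that $\alpha(x)$ is an eigenvalue of $\Phi$ on $\Dpst(V_x)$ whenever $\alpha(x)\neq0$. Then $\alpha(0)\neq0$.
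\end{lemma}
\begin{proof}
Choose $L$ by Proposition \ref{prop:monodromy}, and apply \S1 to $M=M_L(V_S)$. Suppose that $\alpha(0)=0$. For large $i$, the number $h_i=v_p(\alpha(p^i))/f$ is then a strictly increasing affine function of $i$. By (\ref{eq:Phi}), after a finite extension of scalars, the fiber of $M$ at $y=p^i$ contains a $\Gamma_L$-invariant eigenvector of $\varphi$ whose eigenvalue has valuation $h_i$.

Let $a$ be a large integer. For $0\leq j\leq n$, let $e_j$ be such a vector for $i=i_j=(2p)^ja$. We have $p(h_{i_j}+C)<h_{i_{j+1}}-C$, so the $e_j$ have distinct degrees by Lemma \ref{lem:estimates}(3). By the same lemma they satisfy the second inequality of Lemma \ref{lem:wronskian} with $H=O(a)$.

Put $B_1=-uB/(t(1+u))$. Since $\nabla_Me_j=0$, we have $\theta e_j=B_1(p^{i_j})e_j$. Now $B_1$ is a power series in $y$ whose coefficients are bounded for $v_r$. Hence
\[
v_r(\theta e_j-B_1(0)e_j)\geq v_r(e_j)+a-O(1).
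\]
Lemma \ref{lem:wronskian} gives $a=O(\log_pa)$, which is false for large $a$.
\end{proof}

For the rest of this section $X$ is reduced, of pure dimension $m$. Let $\Sigma_c\subset X\times\Gm$ be the image of $X_c$. It is Zariski closed by Theorem \ref{thm:moduli}, and we saw that $\delta$ is bounded on it over each affinoid. Its fibers over $X$ are finite, because $\delta$ is a product of $c$ eigenvalues of $\Phi$. So $\dim\Sigma_c\leq m$. Let $\Sigma_c^\circ$ be the union of the irreducible components of dimension $m$. Let $\Sigma'$ be the union of all the other components of $\Sigma_0,\dots,\Sigma_d$.

\begin{prop}\label{prop:finite}
The space $\Sigma_c^\circ$ is finite over $X$.
\end{prop}
\begin{proof}
We may assume that $X$ is affinoid. Choose a finite surjection from $X$ to the closed polydisc $\mathbb{B}^m$. Let $Y$ be the image of $\Sigma_c^\circ$ in $\mathbb{B}^m\times\mathbb{A}^1$, with last coordinate $\lambda=1/\delta$. Since $\delta$ is bounded, $Y$ is a closed hypersurface disjoint from $\lambda=0$. Its fibers over $\mathbb{B}^m$ are finite.

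Tate algebras are factorial. So on $|\lambda|\leq p^j$ the ideal of $Y$ has a generator $g_j$, which we normalize to be $1$ at $\lambda=0$. The unit $g_{j+1}/g_j$ differs from $1$ by a multiple of $\lambda$ of norm at most $1$ on $|\lambda|\leq p^j$. This difference has norm at most $p^{i-j}$ on $|\lambda|\leq p^i$. Hence the $g_j$ converge to a function $g=1+\sum_{k\geq1}a_k\lambda^k$ with zero set $Y$.

By Baire's theorem there is a point of $\Z_p^m$ at which no non-zero $a_k$ vanishes. At this point $g$ is an entire function of $\lambda$ with finitely many zeros, so it is a polynomial. Therefore $a_k=0$ for all $k$ beyond some $\nu$. It follows that $\Sigma_c^\circ$ lies in the subspace
\[
\widetilde Y=\{\delta^\nu+a_1\delta^{\nu-1}+\dots+a_\nu=0\}\subset X\times\mathbb{A}^1,
\]
which is finite over $X$. For reasons of dimension, each irreducible component of $\Sigma_c^\circ$ is the locus $\delta\neq0$ in an irreducible component $\widetilde Y_1$ of $\widetilde Y$.

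It remains to see that $\delta$ has no zero on $\widetilde Y_1$. Otherwise, take a curve in $\widetilde Y_1$ through a zero on which $\delta$ is not identically zero. Normalize it, and take a small disc centered above that zero. Wherever $\delta\neq0$ on this disc, $\delta$ is an eigenvalue of $\Phi$ on $\Dpst(\wedge^cV_x)$, since $\wedge^c\F$ injects into this module for any family of periods $\F$ of rank $c$ at $x$. This contradicts Lemma \ref{lem:disc} for $\wedge^cV$.
\end{proof}

Call a point of $X$ \emph{general} if it is not in the image of $\Sigma'$.

\begin{lemma}\label{lem:general}
\begin{enumerate}
\item[(1)] Let $x_0\in X$ and $h\in\mathbb{R}$. There are an affinoid neighborhood $W$ of $x_0$ and a nowhere dense Zariski closed subset $W_1\subset W$ containing every $x\in W$ for which some $(x,\delta)\in\Sigma'$ has $v_p(\delta)\leq h$.
\item[(2)] Every non-empty admissible open subset of $X$ contains a general point.
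\end{enumerate}
\end{lemma}
\begin{proof}
(1) We may assume that $X$ is affinoid. Increase $h$ to a rational number which is not a value of $v_p(\delta)$ on the fiber of $\Sigma'$ at $x_0$. Generators of the maximal ideal of $x_0$ have no common zero on the affinoid $\Sigma'\cap\{v_p(\delta)=h\}$. So this affinoid has no point above a small neighborhood $W$ of $x_0$. Above $W$, the set $\Sigma'\cap\{v_p(\delta)\leq h\}$ is then Zariski closed in $W\times\mathbb{P}^1$. Its image $W_1$ is Zariski closed, of dimension less than $m$.

(2) Near a smooth point, the open set contains a closed polydisc over some $E$. By (1), for each integer $h$, the image of $\Sigma'\cap\{v_p(\delta)\leq h\}$ meets the set $\OO_E^m$ of its rational points in a nowhere dense subset. Now apply Baire's theorem.
\end{proof}

\section{Proof of the main theorem}

Let $X$ be reduced and irreducible, of dimension $m$. Let $Y_c\subset X_c$ be the preimage of $\Sigma_c^\circ$, with its reduced structure. By Theorem \ref{thm:moduli} and Proposition \ref{prop:finite}, it is proper over $X$. If it is non-empty, its image has dimension $m$, so it is surjective over $X$. Let $c_0$ be the largest $c$ for which $Y_c$ is non-empty; note that $Y_0=X$.

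The surjectivity of $Y_{c_0}\ra X$ shows that $\Dpst(V_x)$ has rank at least $c_0$ for every $x$. The rank equals $c_0$ when $x$ is general, because $\Dpst(V_x)$ is itself a family of periods, and $\Sigma_c\subset\Sigma'$ for $c>c_0$.

It follows that the fiber of $X_{c_0}$ at a general point $x$ is the reduced point $M(k(x))$. So the proper map $Y_{c_0}\ra X$ is a closed immersion over a Zariski open neighborhood $X^\circ$ of $x$. It is surjective and $X$ is reduced, so it is an isomorphism over $X^\circ$. Let $X'$ be the reduced closure of $X^\circ$ in $Y_{c_0}$. Then $\pi:X'\ra X$ is proper and birational. Let $\PP$ be the universal family of periods on $X'$.

\begin{lemma}\label{lem:containment}
For each $c$ there is a nowhere dense Zariski closed subset $X^{\mathrm{bad}}\subset X$, containing $X\setminus X^\circ$, such that $\F\subset\PP_x$ for every point $\F$ of $Y_c$ above a point $x\notin X^{\mathrm{bad}}$.
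\end{lemma}
\begin{proof}
By Lemma \ref{lem:closed}(2), the condition $\F\subset\PP$ defines a Zariski closed subset $G_0$ of $Y_c\times_XX'$. Let $G_1$ be the union of the irreducible components of $Y_c\times_XX'$ which do not lie in $G_0$. Its image in $X$ is Zariski closed, and we must show that this image is not $X$.

Restrict to a non-empty affinoid of $X$. Above it $G_1$ is quasi-compact, so the eigenvalues of $\Phi$ on the fibers of $\F$ and $\PP$ have bounded valuations. At a point $y\in G_1\setminus G_0$, the sum $\F_y+\PP_y$ is a family of periods of rank greater than $c_0$. It gives a point of $\Sigma'$ with $v_p(\delta)\leq h$, where $h$ is independent of $y$. Take $W$ and $W_1$ as in Lemma \ref{lem:general}(1). Above $W$, the dense subset $G_1\setminus G_0$ of $G_1$ maps into $W_1$. Hence so does $G_1$.
\end{proof}

\subsection*{Proof of Theorem \ref{thm:main}}
(1) Let $M(S)$ be an affinoid subdomain of $X'$, and let $e\in\DstL(V_S)$. We must show that $e\in\PP$. Enlarge $L$ so that $\PP^{G_L}$ spans $\PP$ over $S$, and let $P$ be the characteristic polynomial of $\varphi$ on $\PP^{G_L}$. At the points $x$ above general points we have $e_x\in\PP_x$. These points are Zariski dense in $M(S)$ by Lemma \ref{lem:general}(2), and $S$ is reduced. Hence $N^de=0$ and $P(\varphi)e=0$, so $e$ is a finite element of $M_L(V_S)^{\Gamma_L}$. The ideal $J$ of Lemma \ref{lem:closed}(2) vanishes at the same points. Thus $J=0$ and $e\in\PP$.

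(2) Let $Z'$ be the set of $z\in Z\setminus X^{\mathrm{bad}}$ with $(z,\delta(\F_z))\notin\Sigma'$. For $z\in Z'$, the point $\F_z$ lies in $Y_c$. So $\F_z\subset\PP_z$ by Lemma \ref{lem:containment}.

In case (a), consider the subset of $\Sigma'$ above $U$ on which $Q(\delta)=0$. It is proper over $U$ by Remark \ref{rem:bounded}, and has dimension less than $m$. So $Z\setminus Z'$ lies in a nowhere dense Zariski closed subset of $U$. In case (b), Lemma \ref{lem:general}(1) shows that $(Z\setminus Z')\cap W$ lies in a nowhere dense Zariski closed subset of some affinoid neighborhood $W$ of $x_0$. If $Z'$ lay in a proper Zariski closed subset of $X$, the same would therefore be true with $Z$ in place of $Z\setminus Z'$. This contradicts the hypothesis in either case.

(3) The space $X''$ is closed in $Y_c$, so it is proper over $X$. Its image contains $Z'$, hence equals $X$. Each of the three listed properties is the vanishing of sections of vector bundles on $X''$. These sections vanish on a Zariski dense subset, and $X''$ is reduced. \qed

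\begin{proof}[Proof of Corollary \ref{cor:liu}]
We have $c_0\geq c$ by Theorem \ref{thm:main}. For $k\geq1$, consider the set of $x\in X'$ at which $L\otimes_{L_0}\PP_x^{G_L}$ meets $\mathrm{Fil}^kD_{\mathrm{dR},L}(V_x)$ trivially, for $L$ large. This set is Zariski open. Indeed, locally it is the set where the map from $L\otimes_{L_0}\PP^{G_L}$ to the finite projective $S$-module $\D^{+,L(\mu_{p^i})}_{\mathrm{dif}}(V_S)/t^k$ of \cite[\S3]{Liu}, with $i$ large, is injective on the fiber. It is non-empty for large $k$.

At its points, $V_x$ has at least $c_0$ Hodge-Tate weights in $(-k,0]$ for each embedding of $K$. So (L3) gives $c_0\leq c$. Hence $\PP_z$ is spanned by $\F_z$ for all $z\in Z'$, and $X''=X'$. By Theorem \ref{thm:main}(3), $\PP$ is semi-stable with characteristic polynomial $P$. It remains to take $G_K$-invariants in Theorem \ref{thm:main}(1).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:pseudo}]
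We may assume that $X$ is affinoid. By \cite[Lemma 7.8.11]{BC}, after a finite surjective base change and a blow-up, $\tau$ is the trace of a family whose fibers are semisimple over a dense Zariski open subset of $X$. Repeat this on the complement. By noetherian induction we obtain a proper map $Y\ra X$ and a family $V_Y$ with trace $\tau$, such that every $V_x$ occurs as a fiber.

Let $\F$ be a family of periods of any fiber $V_y$. A Jordan-H\"older filtration of $V_y$ induces a filtration of $\F$. By left exactness of $\Dpst$, the associated graded module is a family of periods of $V_y^{\mathrm{ss}}$, with the same rank and determinant. So the set in question is the image in $X\times\Gm$ of the moduli space of Theorem \ref{thm:moduli} for $V_Y$. That space is proper over $Y\times\Gm$, hence over $X\times\Gm$.
\end{proof}

\begin{remark}\label{rem:converse}
Suppose that $X$ is normal, so that $\OO(X')=\OO(X)$. Let $Q$ be the characteristic polynomial of $\Phi$ on $\wedge^c\PP$. It has unit constant term, and $\delta(\F_z)$ is a root of $Q(z)$ whenever $\F_z\subset\PP_z$. So condition (a) on $Z'$ is necessary for the conclusion of Theorem \ref{thm:main}(2).

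Suppose instead that $\dim X=1$. Then $\Sigma'$ is discrete, so $\Sigma'\cap\{v_p(\delta)\leq h\}$ has finitely many points above each affinoid. Its image is thus a nowhere dense Zariski closed subset of $X$. The proof above shows that, over a curve, accumulation in (b) may be weakened to Zariski density.
\end{remark}

\section{Sharpness of the hypotheses}

In this section $p$ is odd, and $K=\Q$ unless stated otherwise.

\begin{example}[The modification is needed]
Let $X=M(\Q\langle a,b\rangle)$, and let $g\in G_K$ act on $\OO_X^2$ by
\[
\exp\left(\log\chi(g)\begin{pmatrix}a&b\\0&0\end{pmatrix}\right).
\]
Where $a=-k$, with $k$ a positive multiple of $p-1$, the fiber is $1\oplus\chi^{-k}$. So (L1)--(L4) hold with $c=1$ and $P=T-1$. Where $a\notin\Z$, the periods are spanned by the vector $(b,-a)$. This line extends to a family of periods on the blow-up of the origin, and its fibers above the origin run through all the lines of $V_0$. A family of periods of rank one on $X$ would pull back to this one, by Lemma \ref{lem:closed}(2). So there is none, although $X$ is smooth.
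\end{example}

\begin{example}[The unit condition in (a) and the bound in (b) are needed]
We construct $\kappa\in\Z_p\langle y\rangle$ and multiples $0<k_1<k_2<\cdots$ of $p-1$ with $\kappa(p^{k_j})=k_j$ for all $j$. Start from $\kappa_1=k_1=p-1$. Given $\kappa_j\in\Z_p[y]$, put $n_j=j+k_1+\dots+k_j$. Choose a multiple $k_{j+1}>n_j$ of $p-1$ which is congruent to $\kappa_j(0)$ modulo $p^{n_j}$. Put
\[
\kappa_{j+1}=\kappa_j+c_j\prod_{i\leq j}(y-p^{k_i}),
\]
with $c_j$ chosen so that $\kappa_{j+1}(p^{k_{j+1}})=k_{j+1}$. Then $v_p(c_j)\geq j$, and $\kappa=\lim\kappa_j$ is as required.

Consider the character $\exp(-\kappa\log\chi)$ over the closed unit disc. At $y=p^{k_j}$ it equals $\chi^{-k_j}$, which has a crystalline period with $\delta=y$. These points accumulate at $0$, and their determinants are roots of $Q=T-y$. Yet there are no periods where $\kappa(y)\notin\Z$.
\end{example}

\begin{example}[One cannot invert $t$]
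Let $K$ be the unramified quadratic extension of $\Q$. Let $\eta$ be the Lubin-Tate character for the uniformizer $p$, divided by its conjugate. It is crystalline, with weights $1$ and $-1$ at the two embeddings and with $\varphi^2=1$. The family $\exp(y\log\eta)$ over the closed unit disc is crystalline with $\Phi=1$ on the Zariski dense set $(p^2-1)\Z$. But $D_{\mathrm{pst}}$ vanishes where $y\notin\Z$.
\end{example}

\begin{example}[Zariski density cannot replace accumulation in (b)]\label{ex:eigencurve}
We construct a family over an irreducible affinoid which satisfies (L1)--(L3) with $c=1$ and $v_p(\delta(\F_z))=1/2$ for all $z\in Z$, but which has fibers without periods.

Take $p=19$. Consider the eigencurve \cite{Bu} of the definite quaternion algebra of discriminant $11$, with a neat tame level. The newform of weight $2$ and level $11$ has $a_{19}=0$. It gives a point $y_0$ of slope $1/2$, whose residual representation $\bar\rho$ is absolutely irreducible. Let $w$ be the coordinate on the disc of weight space centered at weight $2$. By \cite[Theorem 1.5]{LWX}, there is $\lambda<1$ such that the slope is a constant multiple of $v_p(w)$ on each connected component above $|w|>\lambda$. Let $\mathcal W$ be a closed disc around $w=0$ of radius between $\lambda$ and $1$. Let $Y$ be a reduced irreducible component through $y_0$ of the part of the eigencurve above $\mathcal W$.

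\emph{The slope is unbounded on $Y$.} The eigencurve is finite over the product of weight space with $\Gm$, and slopes are non-negative. If they were bounded on $Y$, then $Y$ would be finite over $\mathcal W$ by Remark \ref{rem:bounded}. The norm of the $U_p$-eigenvalue $a_p$ would be a unit on $\mathcal W$, of constant valuation at least $1/2$. But for $|w|>\lambda$ this valuation is a constant multiple of $v_p(w)$, a contradiction.

\emph{The curve $Y$ maps into an affinoid of the deformation space of $\bar\rho$.} This is the kind of analyticity observed by Pan \cite{Pan}. The module of forms over $\mathcal W$ with a fixed radius of analyticity is a finite sum of copies of a space of locally analytic functions on $\Z_p$ \cite[\S2]{LWX}. The Iwahori group preserves the unit ball of this space, and an open subgroup acts trivially on the ball modulo $p$. The tame Hecke operators are matrices over the integral group ring of the Iwahori group. So modulo $p$ they generate a finite ring.

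The maximal ideal of the deformation ring is generated by $p$ and finitely many elements of the form $g=\mathrm{tr}(\mathrm{Frob}_\ell)-a_\ell(y_0)$. On $Y$, such an element is the eigenvalue of $T_\ell-a_\ell(y_0)$. Hence $|g^i-g^j|\leq|p|$ on $Y$ for some $0<i<j$. As $|g|<1$ at each point, we get $|g^i|\leq|p|$. These inequalities define an affinoid.

Let $X$ be the reduced Zariski closure of the image of $Y$ in this affinoid. It is irreducible. Let $V_X$ be the restriction to $G_{\Q}$ of the dual of the universal representation. Near $y_0$ there are classical points of slope $1/2$ and of weights $k$ tending to infinity. Their representations are crystalline with Hodge-Tate weights $0$ and $1-k$, and the $a_p$-eigenline has weight $0$ by weak admissibility. Any infinite set of these points is Zariski dense in $Y$, so its image is Zariski dense in $X$. This gives (L1)--(L3). Since $\Sigma_1$ is closed, $a_p(y)$ is an eigenvalue of $\Phi$ on $\Dpst(V_y)$ for every $y\in Y$.

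Suppose that all fibers over $X$ had non-zero periods. Then $\PP\neq0$ by Theorem \ref{thm:main}(1). As $X'$ is quasi-compact, there would be $h$ such that every fiber has an eigenvalue of valuation at most $h$. Choose $y\in Y$ of slope greater than $h$ with a non-integral Sen weight. This is possible because the slope is locally constant and the weight map is open. Then $\Dpst(V_y)$ has rank one, with eigenvalue $a_p(y)$, which is a contradiction.
\end{example}

\end{document}
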